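\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\partial\Omega}
\newcommand{\co}{\overline{\Omega}}
\newcommand{\Kad}{K_{ad}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\Hcurl}{H(\curl,\Omega)}
\newcommand{\Hmu}{H^{\mu}(\curl,\Omega)}

\begin{document}

\title[On multiple frequency measurements for Maxwell's equations]
{On multiple frequency measurements for Maxwell's equations.\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

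\begin{abstract}
A theorem of G.~S.~Alberti states that if the solutions of
\[
\left\{\begin{array}{ll}
\curl E^{i}=\ii\omega\mu H^{i} & \text{in }\Omega,\\
\curl H^{i}=-\ii(\omega\eps+\ii\sigma)E^{i} & \text{in }\Omega,\\
E^{i}\times\nu=\varphi_{i}\times\nu & \text{on }\bo,
\end{array}\right.
\]
satisfy some non-zero constraints at $\omega=0$, then finitely many
frequencies from any given range enforce these constraints throughout
$\co$, even after a small perturbation of $\sigma$. We give a short proof
under the original hypotheses. The magnetic field is constructed directly in
a H\"older space, from one equation $(I-\ii\omega T_{\omega})H=h_{\omega}$
with $T_{\omega}$ compact. Well-posedness, regularity, analyticity in
$\omega$ and continuity in $\sigma$ all follow from this equation. No
spectral or regularity theorem for Maxwell's system is used.
\end{abstract}

\maketitle

\section{Introduction}

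In a bounded conducting body $\Omega\subseteq\R^{3}$ with permeability
$\mu$, permittivity $\eps$ and conductivity $\sigma$, an illumination
$\varphi$ at frequency $\omega$ generates fields which solve
\begin{equation}\label{eq:maxwell}
\left\{\begin{array}{ll}
\curl E_{\omega}=\ii\omega\mu H_{\omega} & \text{in }\Omega,\\
\curl H_{\omega}=-\ii(\omega\eps+\ii\sigma)E_{\omega} & \text{in }\Omega,\\
E_{\omega}\times\nu=\varphi\times\nu & \text{on }\bo.
\end{array}\right.
\end{equation}
Reconstruction formulae in hybrid imaging involve dividing by quantities
built from several such solutions. One therefore needs illuminations for
which constraints like
\begin{equation}\label{eq:det}
\det\begin{bmatrix}E_{\omega}^{1} & E_{\omega}^{2} & E_{\omega}^{3}\end{bmatrix}(x)\neq0
\end{equation}
hold in the body.

At a single frequency, these can be obtained from complex geometric optics
solutions \cite{CP,CY} or, for elliptic equations, from the Runge
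approximation \cite{BU}. In both cases the illuminations depend on the
unknown coefficients. Alberti proposed to vary the frequency instead, first
for the Helmholtz equation \cite{A13} and then for \eqref{eq:maxwell}
\cite{A15}. The main theorem of \cite{A15} says that it suffices to check
the constraints at $\omega=0$. Its last step is a brief argument with the
identity theorem and a finite cover, which we keep. Nearly all the work lies
in showing that the fields exist, are regular up to the boundary and are
analytic in $\omega$, on a connected set of frequencies containing $0$.

In \cite{A15} these properties are established one after another.
Well-posedness comes from a spectral result of \cite{SIC} and a separate
inversion of the Maxwell operator at $\omega=0$. Regularity comes from
\cite{AC}, whose proof has to be re-examined, and combined with a limiting
argument, to reach $\omega=0$. Two more lemmata give analyticity in the
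stronger norm and stability with respect to $\sigma$. The quantitative
version of the theorem in \cite{A15b}, for symmetric tensors, also relies on
regularity theory for Maxwell's equations. A simpler proof of regularity for
$\omega\neq0$ was later found in \cite{A18}. It improves a given weak
solution in stages, by means of $L^{p}$ div--curl estimates, scalar $L^{p}$
estimates and Schauder estimates, and it does not concern the other steps.

The present proof never improves the regularity of a weak solution of
\eqref{eq:maxwell}. We look for $H$ in a H\"older space from the start.
Given $H$, an electrostatic problem determines $E$; given $E$, a
magnetostatic problem determines $H$. The composition of the two maps is
compact and carries a factor $\omega$, so that we are led to an equation
\begin{equation}\label{eq:idea}
(I-\ii\omega T_{\omega})H=h_{\omega},\qquad
T_{\omega}\text{ compact and analytic in }\omega.
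\end{equation}
At $\omega=0$ the operator on the left is the identity. The analytic
Fredholm theorem then yields existence, regularity and analyticity
simultaneously. Uniqueness follows from existence by an integration by
parts, and the dependence on $\sigma$ is visible in $h_{0}$. The only
regularity results we quote are the Poincar\'e lemma, without coefficients
or boundary conditions, and the Schauder estimates for a scalar equation.

Several ingredients have earlier sources. The use of potentials to reduce
regularity questions to a scalar Dirichlet problem and a scalar conormal
problem is taken from \cite{Weber,A18}. The role of the operator
$\dv((\omega\eps+\ii\sigma)\nabla\,\cdot\,)$ in the Fredholm theory of
\eqref{eq:maxwell} is explained in \cite{ABMW}. Static solution operators
are a standard tool in low frequency expansions \cite{Picard,ABN}, and the
identity used for uniqueness is Lorentz reciprocity. Our contribution is to
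observe that \eqref{eq:idea}, posed in a H\"older space, replaces all the
separate steps listed above.

Section~\ref{sec:main} contains the statement of the theorem. In
Section~\ref{sec:multi} we deduce it from one proposition on
\eqref{eq:maxwell}, which is proved in Section~\ref{sec:maxwell}.

\section{Main result}\label{sec:main}

The setting is that of \cite{A15}. Fix an integer $\kappa\ge1$ and $p>3$;
lowering $p$ if necessary, we take it finite. The domain
$\Omega\subseteq\R^{3}$ is bounded and of class $C^{\kappa+1,1}$, and both
$\Omega$ and $\bo$ are simply connected (in particular, connected). For some
$\lambda,\Lambda>0$, each of the tensors $m=\mu,\eps,\sigma$ satisfies
\begin{equation}\label{eq:coeff}
m\in W^{\kappa,p}(\Omega;\R^{3\times3}),\qquad
\lambda|\xi|^{2}\le\xi\cdot m\xi\le\Lambda|\xi|^{2},\quad\xi\in\R^{3}.
\end{equation}
They need not be symmetric. The illuminations satisfy
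\begin{equation}\label{eq:phi}
\varphi\in W^{\kappa,p}(\Omega;\CC^{3}),\qquad
\curl\varphi\cdot\nu=0\ \text{ on }\bo.
\end{equation}
The dot product is always bilinear. We write
\begin{align*}
\Hcurl&=\{u\in L^{2}(\Omega;\CC^{3}):\curl u\in L^{2}(\Omega;\CC^{3})\},\\
\Hmu&=\{v\in\Hcurl:\dv(\mu v)=0\text{ in }\Omega,\ \mu v\cdot\nu=0\text{ on }\bo\}.
\end{align*}
Solutions of \eqref{eq:maxwell} are understood in $\Hcurl^{2}$ if
$\omega\neq0$, and in $\Hcurl\times\Hmu$ if $\omega=0$. Given illuminations
$\varphi_{1},\dots,\varphi_{b}$, we collect the corresponding solutions in
\[
U_{\omega}=\bigl((E_{\omega}^{1},H_{\omega}^{1}),\dots,(E_{\omega}^{b},H_{\omega}^{b})\bigr).
\]
The available frequencies form an interval $\Kad=[K_{\min},K_{\max}]$ with
$0<K_{\min}<K_{\max}$, and the constraints are described by an analytic map
(see \S\,\ref{sub:analytic})
\begin{equation}\label{eq:zeta}
\zeta=(\zeta_{1},\dots,\zeta_{r})\colon
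C^{\kappa-1}(\co;\CC^{6})^{b}\longrightarrow C(\co;\CC)^{r}.
\end{equation}

\begin{defn}\label{def:complete}
Let $K\subseteq\Kad$ be finite. We call
$K\times\{\varphi_{1},\dots,\varphi_{b}\}$ a \emph{$\zeta$-complete set of
measurements} if $U_{\omega}$ exists, is unique and belongs to
$C^{\kappa-1}(\co;\CC^{6})^{b}$ for all $\omega\in K$, and there is $s>0$
such that each $x\in\co$ admits $\omega\in K$ with
\[
|\zeta_{l}(U_{\omega})(x)|\ge s,\qquad l=1,\dots,r.
\]
\end{defn}

\begin{thm}[{\cite[Theorem 6]{A15}}]\label{thm:main}
Let $\mu$, $\eps$ and $\hat{\sigma}$ satisfy \eqref{eq:coeff}, let
$\varphi_{1},\dots,\varphi_{b}$ satisfy \eqref{eq:phi}, and let the map
\eqref{eq:zeta} be analytic. Let $\hat{U}_{0}$ collect the solutions of
\eqref{eq:maxwell} for $\omega=0$ and conductivity $\hat{\sigma}$, and
assume that
\begin{equation}\label{eq:hyp}
\zeta_{l}(\hat{U}_{0})(x)\neq0,\qquad x\in\co,\quad l=1,\dots,r.
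\end{equation}
Then there is $\delta>0$ with the following property. For every $\sigma$
satisfying \eqref{eq:coeff} and
$\|\sigma-\hat{\sigma}\|_{W^{\kappa,p}}\le\delta$, there is a finite
$K\subseteq\Kad$ for which $K\times\{\varphi_{1},\dots,\varphi_{b}\}$ is a
$\zeta$-complete set of measurements.
\end{thm}

We add two comments on the hypotheses.

\begin{rem}
The usual energy argument for uniqueness at real frequencies needs $\mu$ and
$\eps$ to be symmetric. Since symmetry is not among the hypotheses of
\cite{A15}, we have made unique solvability part of
Definition~\ref{def:complete}, and we prove it.
\end{rem}

\begin{rem}
The Sobolev regularity of the data enters only through the embedding into a
H\"older space. For any $\alpha\in(0,1)$, the same proof applies to tensors
in $C^{\kappa-1,\alpha}$ and illuminations in
$C^{\kappa-1,\alpha}\cap\Hcurl$, with $\sigma-\hat{\sigma}$ small in
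$C^{\kappa-1,\alpha}$: take any finite $p>3/(1-\alpha)$ in
Section~\ref{sec:maxwell}. On the other hand, we do not recover the a priori
bounds on $\#K$ and $s$ which were added in \cite{A15b}.
\end{rem}

\section{The multi-frequency argument}\label{sec:multi}

\subsection{Analytic functions}\label{sub:analytic}

A map from an open subset of a complex Banach space into another such space
is \emph{analytic} if it is continuous and has complex directional
derivatives everywhere. Bounded multilinear maps, the inversion of bounded
operators and compositions of analytic maps are analytic \cite{Mujica}. We
use the analytic Fredholm theorem in the following form.

\begin{lem}[{\cite[Theorem C.8]{DZ}}]\label{lem:fredholm}
Let $D\subseteq\CC$ be open and connected, and let $L(\omega)$,
$\omega\in D$, be an analytic family of Fredholm operators between two
Banach spaces. If $L(\omega)$ is invertible at one point, then it is
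invertible on an open set with countable complement in $D$, and the inverse
is analytic there.
\end{lem}

Recall also that an open connected subset of $\CC$ stays connected when
countably many points are removed.

\subsection{Maxwell's equations}

The next statement, proved in Section~\ref{sec:maxwell}, is all we need to
know about \eqref{eq:maxwell}.

\begin{prop}\label{prop:maxwell}
Let $\mu$, $\eps$ and $\sigma$ satisfy \eqref{eq:coeff} and let $\varphi$
satisfy \eqref{eq:phi}.
\begin{enumerate}
\item There is an open connected set $D\subseteq\CC$, independent of
$\varphi$, with $0\in D$ and $\R\setminus D$ countable, such that
\eqref{eq:maxwell} has exactly one solution for each $\omega\in D$. The map
$\omega\mapsto(E_{\omega},H_{\omega})$ is analytic from $D$ into
$C^{\kappa-1}(\co;\CC^{6})$.
\item On the set of conductivities satisfying \eqref{eq:coeff}, the map
$\sigma\mapsto(E_{0},H_{0})$ is continuous from $W^{\kappa,p}$ into
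$C^{\kappa-1}(\co;\CC^{6})$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

This is the covering argument of \cite{A13,A15}. Since $\co$ is compact and
$\zeta$ is continuous, \eqref{eq:hyp} and part (2) of
Proposition~\ref{prop:maxwell} give $\delta>0$ such that no
$\zeta_{l}(U_{0})$ has a zero in $\co$ when
$\|\sigma-\hat{\sigma}\|_{W^{\kappa,p}}\le\delta$. Fix such a $\sigma$, take
$D$ from part (1) and put
\[
g(\omega,x)=\prod_{l=1}^{r}\zeta_{l}(U_{\omega})(x),\qquad\omega\in D,\ x\in\co.
\]
For each $x$, the function $g(\cdot,x)$ is analytic on the connected set $D$
and $g(0,x)\neq0$. Its zeros are therefore countable, while $\Kad\cap D$ is
not. Hence the relatively open sets $\{x\in\co:g(\omega,x)\neq0\}$,
$\omega\in\Kad\cap D$, cover $\co$. Let $K$ index a finite subcover. The
function $\max_{\omega\in K}\min_{l}|\zeta_{l}(U_{\omega})|$ is continuous
and positive on $\co$, and we take $s$ to be its minimum. \qed

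\section{Maxwell's equations}\label{sec:maxwell}

It remains to prove Proposition~\ref{prop:maxwell}. Fix $0<\alpha<1-3/p$ and
set $Z=C^{\kappa-1,\alpha}(\co;\CC^{3})$. By the theorems of Morrey and
Arzel\`a--Ascoli, the first of the embeddings
\begin{equation}\label{eq:embedding}
W^{\kappa,p}(\Omega;\CC^{3})\hookrightarrow Z\hookrightarrow W^{\kappa-1,p}(\Omega;\CC^{3})
\end{equation}
is compact. Likewise, $\mu$, $\eps$ and $\sigma$ are of class
$C^{\kappa-1,\alpha}$, and we regard them as bounded multiplication
operators on $Z$. We shall use the closed subspaces
\begin{align*}
Z_{0}&=\{J\in Z:\dv J=0\text{ in }\Omega\},\\
X&=\Bigl\{H\in Z:\int_{\Omega}\mu H\cdot\nabla\eta\,dx=0\text{ for all }\eta\in H^{1}(\Omega)\Bigr\}.
\end{align*}
The condition defining $X$ means that $\dv(\mu H)=0$ in $\Omega$ and
$\mu H\cdot\nu=0$ on $\bo$.

\subsection{Classical tools}

Call $a\in C^{\kappa-1,\alpha}(\co;\CC^{3\times3})$ \emph{elliptic} if
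$\operatorname{Re}(\xi\cdot a(x)\xi)>0$ for all $x\in\co$ and
$\xi\in\R^{3}\setminus\{0\}$. We quote three facts.

\begin{itemize}
\item[(P)] \emph{Poincar\'e lemma.} If $J\in W^{\kappa-1,p}(\Omega;\CC^{3})$
and $\dv J=0$, then $J=\curl V$ for some $V$ with
$\|V\|_{W^{\kappa,p}}\le C\|J\|_{W^{\kappa-1,p}}$. See
\cite[Theorem~1.1]{CM}. The cohomology space appearing there is trivial
because $\bo$ is connected \cite[Chapter~I, Theorem~3.4]{GR}, and the bound
is given by the open mapping theorem.

\item[(G)] \emph{G\aa rding's inequality.} If $a$ is elliptic, then
$L_{a}=\dv(a\nabla\,\cdot\,)$ is a Fredholm operator from
$H_{0}^{1}(\Omega)$ to $H^{-1}(\Omega)$ \cite[Chapter~4]{McLean}.

\item[(S)] \emph{Schauder estimates.} Let $a$ be elliptic and $F\in Z$. Let
either $\mathcal{V}=H_{0}^{1}(\Omega)$, or $\mathcal{V}=H^{1}(\Omega)$ with
$a$ real. If $u\in\mathcal{V}$ and
$\int_{\Omega}(a\nabla u-F)\cdot\nabla\eta\,dx=0$ for all
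$\eta\in\mathcal{V}$, then $\nabla u\in Z$ and
$\|\nabla u\|_{Z}\le C(\|F\|_{Z}+\|u\|_{H^{1}})$. For the Dirichlet problem
see \cite[Chapter~5]{GM} or \cite[\S\,6.4]{Morrey}; ellipticity of $a$ is
the Legendre--Hadamard condition for
$(\operatorname{Re}u,\operatorname{Im}u)$. For the conormal problem see
\cite[Chapter~3]{Troianiello}.
\end{itemize}

\subsection{Static problems}

We first recover a magnetic field from its current.

\begin{lem}\label{lem:M}
The only curl-free element of $\Hmu$ is $0$. There is a compact linear
operator $M\colon Z_{0}\to X$ such that $\curl MJ=J$.
\end{lem}

\begin{proof}
As $\Omega$ is simply connected, a curl-free element of $\Hmu$ equals
$\nabla v$ for some $v\in H^{1}(\Omega)$, and
$\lambda\|\nabla v\|_{L^{2}}^{2}\le
\operatorname{Re}\int_{\Omega}\mu\nabla v\cdot\nabla\bar{v}\,dx=0$.

For $V\in Z$, the Lax--Milgram theorem gives a unique $v\in H^{1}(\Omega)$
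of mean zero with $\int_{\Omega}\mu(V-\nabla v)\cdot\nabla\eta\,dx=0$ for
all $\eta\in H^{1}(\Omega)$. By (S), $QV=V-\nabla v$ defines a bounded
operator $Q\colon Z\to X$. For $J\in Z_{0}$, take $V$ from (P) and set
$MJ=QV$. By the first assertion, this is the only element of $X$ with curl
equal to $J$, so $M$ is linear. If $J$ ranges over a bounded set, then $V$
ranges over a relatively compact subset of $Z$ by \eqref{eq:embedding}.
Thus $M$ is compact.
\end{proof}

The next lemma deals with the boundary condition.

\begin{lem}\label{lem:Gamma}
For each $F\in Z\cap\Hcurl$ with $\curl F\cdot\nu=0$ on $\bo$ there is a
gradient $\Gamma F\in Z$, depending linearly on $F$, such that
$\Gamma F\times\nu=F\times\nu$ on $\bo$ and
$\|\Gamma F\|_{Z}\le C\|F\|_{Z}$.
\end{lem}

\begin{proof}
Let $f$ be the pull-back to $\bo$ of the $1$-form $F\cdot dx$. For every
$\eta\in C^{\infty}(\R^{3})$, Green's formula gives
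\[
\int_{\bo}f\wedge d\eta=\int_{\bo}(\nu\times F)\cdot\nabla\eta\,ds
=\int_{\Omega}\curl F\cdot\nabla\eta\,dx=0.
\]
So the continuous form $f$ is closed in the sense of distributions, and
mollification in charts shows that it has local $C^{1}$ primitives. Since
$\bo$ is simply connected, $f=d\psi$ for a unique $\psi\in C^{1}(\bo)$ of
mean zero, and then $\|\psi\|_{C^{\kappa,\alpha}(\bo)}\le C\|F\|_{Z}$.
Extend $\psi$ to $C^{\kappa,\alpha}(\co)$, linearly and boundedly, by means
of fixed charts and a partition of unity. Set $\Gamma F=\nabla\psi$.
\end{proof}

If $H\in X$, then $\mu H\in Z_{0}$ and Lemma~\ref{lem:Gamma} applies to
$F=M(\mu H)$. Hence $A=(I-\Gamma)M\mu$ is a bounded operator from $X$ to
$Z$, and
\begin{equation}\label{eq:A}
\curl AH=\mu H\ \text{ in }\Omega,\qquad AH\times\nu=0\ \text{ on }\bo.
\end{equation}
None of $M$, $\Gamma$ and $A$ involves $\omega$, $\eps$ or $\sigma$. These
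enter through a scalar Dirichlet problem. Let $\mathcal{O}$ be the set of
elliptic $a$ for which $L_{a}$ is invertible. It is open in
$C^{\kappa-1,\alpha}(\co;\CC^{3\times3})$, and it contains all real elliptic
tensors by the Lax--Milgram theorem. For $a\in\mathcal{O}$ and $F\in Z$ put
\[
G_{a}F=\nabla L_{a}^{-1}\dv F,\qquad P_{a}F=F-aG_{a}F.
\]

\begin{lem}\label{lem:G}
The operators $G_{a}\colon Z\to Z$ and $P_{a}\colon Z\to Z_{0}$ are bounded,
and they depend analytically on $a\in\mathcal{O}$ in the operator norm.
\end{lem}

\begin{proof}
Boundedness follows from (S), and $\dv P_{a}F=0$ by construction. The
equation $L_{a+h}u=\dv F$ can be written as $L_{a}u=\dv(F-h\nabla u)$.
Therefore $G_{a+h}=(I+G_{a}h)^{-1}G_{a}$ for small $h$.
\end{proof}

\subsection{The Fredholm equation}

We now combine these operators.

\begin{proof}[Proof of Proposition~\ref{prop:maxwell}]
Put $a_{\omega}=\sigma-\ii\omega\eps$. For use in the proof of uniqueness,
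we allow a source $J\in Z$ and solve
\begin{equation}\label{eq:source}
\curl E=\ii\omega\mu H,\qquad\curl H=a_{\omega}E+J,\qquad
E\times\nu=\varphi\times\nu\ \text{ on }\bo.
\end{equation}
Problem \eqref{eq:maxwell} is the case $J=0$.

\emph{Existence, regularity and analyticity.} For real $\xi$ we have
$\operatorname{Re}(\xi\cdot a_{\omega}\xi)
=\xi\cdot\sigma\xi+(\operatorname{Im}\omega)\,\xi\cdot\eps\xi$, so
$a_{\omega}$ is elliptic on the half-plane
$\Pi=\{\operatorname{Im}\omega>-\lambda/\Lambda\}$. Moreover
$a_{0}=\sigma\in\mathcal{O}$. By (G) and Lemma~\ref{lem:fredholm}, the open
set $D_{1}=\{\omega\in\Pi:a_{\omega}\in\mathcal{O}\}$ has countable
complement in $\Pi$.

Let $\omega\in D_{1}$ and write $a=a_{\omega}$. To any $H\in X$ we associate
the fields
\begin{equation}\label{eq:E}
F=\Gamma\varphi+\ii\omega AH,\qquad E=F-G_{a}(aF+J),
\end{equation}
which lie in $Z$. The range of $G_{a}$ consists of gradients of functions in
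$H_{0}^{1}(\Omega)$. By \eqref{eq:A}, the first and third equations of
\eqref{eq:source} are therefore satisfied. Furthermore,
$aE+J=P_{a}(aF+J)\in Z_{0}$. So the second equation holds as soon as
$H=MP_{a}(aF+J)$, that is,
\begin{equation}\label{eq:fredholm}
(I-\ii\omega T_{\omega})H=MP_{a}(a\Gamma\varphi+J),\qquad
T_{\omega}=MP_{a}\,aA.
\end{equation}
By Lemmata~\ref{lem:M} and~\ref{lem:G}, the operator
$T_{\omega}\colon X\to X$ is compact and analytic in $\omega\in D_{1}$. At
$\omega=0$, the operator $I-\ii\omega T_{\omega}$ is the identity. By
Lemma~\ref{lem:fredholm}, it has an analytic inverse on an open set
$D_{2}\subseteq D_{1}$ with $0\in D_{2}$ and $\Pi\setminus D_{2}$ countable.
Thus \eqref{eq:fredholm} and \eqref{eq:E} give a solution of
\eqref{eq:source} which is analytic from $D_{2}$ into $Z\times X$.

\emph{Uniqueness.} The transposed tensors $\mu^{t},\eps^{t},\sigma^{t}$ also
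satisfy \eqref{eq:coeff}. Let $D_{2}'$ be the corresponding set of
frequencies and put $D=D_{2}\cap D_{2}'$. This set is open, contains $0$ and
does not depend on $\varphi$. As $\Pi\setminus D$ is countable, $D$ is
connected and $\R\setminus D$ is countable.

Let $\omega\in D$ and let $(E,H)$ be any solution of \eqref{eq:maxwell} with
$\varphi=0$. Given $J\in Z$, let $(E',H')$ be the solution just constructed
of \eqref{eq:source} with transposed tensors and $\varphi=0$. Since
$E\times\nu=E'\times\nu=0$, we may integrate by parts:
\begin{align*}
\int_{\Omega}E\cdot J\,dx
&=\int_{\Omega}\bigl(E\cdot\curl H'-a_{\omega}E\cdot E'\bigr)\,dx
=\int_{\Omega}\bigl(E\cdot\curl H'-\curl H\cdot E'\bigr)\,dx\\
&=\int_{\Omega}\bigl(\curl E\cdot H'-H\cdot\curl E'\bigr)\,dx
=\ii\omega\int_{\Omega}\bigl(\mu H\cdot H'-H\cdot\mu^{t}H'\bigr)\,dx=0.
\end{align*}
Hence $E=0$. Then $H=0$, by the first equation of \eqref{eq:maxwell} if
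$\omega\neq0$, and by the second equation and Lemma~\ref{lem:M} if
$\omega=0$. This proves part (1).

\emph{Dependence on $\sigma$.} For $\omega=0$ and $J=0$, equations
\eqref{eq:E} and \eqref{eq:fredholm} read
\[
E_{0}=\Gamma\varphi-G_{\sigma}(\sigma\Gamma\varphi),\qquad
H_{0}=MP_{\sigma}(\sigma\Gamma\varphi).
\]
Part (2) follows from Lemma~\ref{lem:G} and the embedding
$W^{\kappa,p}\hookrightarrow C^{\kappa-1,\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A13} G.~S. Alberti.
On multiple frequency power density measurements.
\emph{Inverse Problems}, 29:115007, 2013.

\bibitem{A15} G.~S. Alberti.
On multiple frequency power density measurements II. The full Maxwell's
equations.
\emph{J. Differential Equations}, 258:2767--2793, 2015. arXiv:1311.7603.

\bibitem{A15b} G.~S. Alberti.
Enforcing local non-zero constraints in PDEs and applications to hybrid
imaging problems.
\emph{Comm. Partial Differential Equations}, 40:1855--1883, 2015.
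arXiv:1406.3248.

\bibitem{A18} G.~S. Alberti.
H\"older regularity for Maxwell's equations under minimal assumptions on the
coefficients.
\emph{Calc. Var. Partial Differential Equations}, 57:71, 2018.
arXiv:1604.03741.

\bibitem{ABMW} G.~S. Alberti, M.~Brown, M.~Marletta, and I.~Wood.
Essential spectrum for Maxwell's equations.
\emph{Ann. Henri Poincar\'e}, 20:1471--1499, 2019.

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq.
Elliptic regularity theory applied to time harmonic anisotropic Maxwell's
equations with less than Lipschitz complex coefficients.
\emph{SIAM J. Math. Anal.}, 46:998--1016, 2014.

\bibitem{ABN} H.~Ammari, A.~Buffa, and J.-C. N\'ed\'elec.
A justification of eddy currents model for the Maxwell equations.
\emph{SIAM J. Appl. Math.}, 60:1805--1823, 2000.

\bibitem{BU} G.~Bal and G.~Uhlmann.
Reconstruction of coefficients in scalar second-order elliptic equations
from knowledge of their solutions.
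\emph{Comm. Pure Appl. Math.}, 66:1629--1652, 2013.

\bibitem{CY} J.~Chen and Y.~Yang.
Inverse problem of electro-seismic conversion.
\emph{Inverse Problems}, 29:115006, 2013.

\bibitem{CP} D.~Colton and L.~P\"aiv\"arinta.
The uniqueness of a solution to an inverse scattering problem for
electromagnetic waves.
\emph{Arch. Rational Mech. Anal.}, 119:59--70, 1992.

\bibitem{CM} M.~Costabel and A.~McIntosh.
On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham
complexes on Lipschitz domains.
\emph{Math. Z.}, 265:297--320, 2010. arXiv:0808.2614.

\bibitem{DZ} S.~Dyatlov and M.~Zworski.
\emph{Mathematical Theory of Scattering Resonances}.
American Mathematical Society, 2019.

\bibitem{GM} M.~Giaquinta and L.~Martinazzi.
\emph{An Introduction to the Regularity Theory for Elliptic Systems,
Harmonic Maps and Minimal Graphs}.
Edizioni della Normale, second edition, 2012.

\bibitem{GR} V.~Girault and P.-A. Raviart.
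\emph{Finite Element Methods for Navier--Stokes Equations}.
Springer, 1986.

\bibitem{McLean} W.~McLean.
\emph{Strongly Elliptic Systems and Boundary Integral Equations}.
Cambridge University Press, 2000.

\bibitem{Morrey} C.~B. Morrey, Jr.
\emph{Multiple Integrals in the Calculus of Variations}.
Springer, 1966.

\bibitem{Mujica} J.~Mujica.
\emph{Complex Analysis in Banach Spaces}.
North-Holland, 1986.

\bibitem{Picard} R.~Picard.
On the low frequency asymptotics in electromagnetic theory.
\emph{J. Reine Angew. Math.}, 354:50--73, 1984.

\bibitem{SIC} E.~Somersalo, D.~Isaacson, and M.~Cheney.
A linearized inverse boundary value problem for Maxwell's equations.
\emph{J. Comput. Appl. Math.}, 42:123--136, 1992.

\bibitem{Troianiello} G.~M. Troianiello.
\emph{Elliptic Differential Equations and Obstacle Problems}.
Plenum Press, 1987.

\bibitem{Weber} C.~Weber.
Regularity theorems for Maxwell's equations.
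\emph{Math. Methods Appl. Sci.}, 3:523--536, 1981.

\end{thebibliography}

\end{document}
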